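\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
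\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{A Riemann-Hilbert correspondence for Joyce structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riemann-Hilbert problems of Donaldson-Thomas theory are conjectured to define a Joyce structure on the space of stability conditions. We prove a local form of this conjecture for general convergent BPS structures, which may be coupled and infinite, and we prove a converse. A Joyce structure with a single-valued twistor coordinate has canonical Stokes data, and these form an analytic BPS structure obeying the wall-crossing formula. Every analytic BPS structure whose central charges are not all aligned arises in this way, from a Joyce structure defined near the complement of a theta divisor in a torus fibre.
\end{abstract}

\maketitle

\section{Introduction}

The wall-crossing formula of Donaldson-Thomas (DT) theory leads to a non-linear Riemann-Hilbert problem, whose jumps are prescribed by the DT invariants \cite{GMN,RHDT}. Barbieri, Bridgeland and Stoppa \cite{BBS} quantized this problem, and solved it for a class of finite uncoupled BPS structures. The purpose of these problems is geometric. Their solutions are expected to be twistor coordinates for a complex hyperk\"ahler structure over the space of stability conditions, called a Joyce structure, from which the DT invariants can be recovered as Stokes data \cite{Geom,BS,Twistor}.

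For coupled BPS structures little is known in general, even in the classical limit. The classical problem has been solved in uncoupled cases \cite{RHDT,Ba}, and in examples governed by second-order linear differential equations \cite{Al,BM}. Joyce structures have been built from isomonodromic deformations of such equations \cite{BM,Quad}. For general invariants there are formal expansions \cite{Joyce,AP,AB}, but to our knowledge no existence theorem for Joyce structures; see the introduction to \cite{Tau}. In the opposite direction, Tulli \cite{Tulli} has shown that the formal twistor coordinates of a Joyce structure have convergent Borel transform, and asked for their Stokes automorphisms and the relation to DT theory.

Here we treat both directions of the classical problem, locally on the space of central charges. We attach a BPS structure to a Joyce structure, prove that it satisfies the wall-crossing formula, and determine exactly which BPS structures occur.

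\subsection{BPS structures}

Fix a lattice $\Gamma\cong\bZ^n$ with a non-degenerate integral skew form $\langle-,-\rangle$. A degenerate form can be accommodated by doubling, as in \cite{RHDT,BBS}. Put
\[V=\Hom(\Gamma,\bC),\qquad V_\bR=\Hom(\Gamma,\bR),\qquad \Lambda=\Hom(\Gamma,2\pi i\bZ),\qquad \bT=V/\Lambda.\]
Write $\hat\gamma=\langle\gamma,-\rangle\in V$, and let $\omega$ be the constant symplectic form on $V$ with $\omega(\hat\gamma,v)=v(\gamma)$. We fix a Euclidean norm on $\Gamma\otimes\bR$ and the dual Hermitian norm on $V$. We also fix a quadratic refinement $\sigma\colon\Gamma\to\{\pm1\}$, which identifies $\bT$ with the twisted torus as in \cite[Section 4.1]{BBS}. The twisted characters become $x_\gamma=\sigma(\gamma)e^{x(\gamma)}$.

A \emph{BPS structure} consists of a central charge $Z\in V$ and a map $\Omega\colon\Gamma\to\bC$ with $\Omega(-\gamma)=\Omega(\gamma)$ and $\Omega(0)=0$. It must have the support property: for some $C>0$ every active class, meaning one with $\Omega(\gamma)\ne0$, satisfies $\|\gamma\|\le C|Z(\gamma)|$. Note that we allow complex invariants. In our theorems $Z$ will always have \emph{rank two}, meaning that $Z(\Gamma)$ does not lie in a real line. This holds on a dense open subset of $V$.

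By a \emph{sector} we mean a closed sector in $\bC^*$ of angle less than $\pi$, possibly a single ray. A ray $r$ is \emph{free} if it contains no point of $Z(\Gamma)$; all but countably many rays are free. The open half-plane centred on $r$ is denoted $\bH_r$. For a ray $\ell$, let $\bS(\ell)$ be the time 1 flow of the formal Hamiltonian vector field
\begin{equation}\label{ray}
-\sum_{Z(\gamma)\in\ell}\DT(\gamma)\,\sigma(\gamma)\,e^{x(\gamma)}\,\hat\gamma,\qquad \DT(\gamma)=\sum_{\gamma=k\alpha,\ k\ge1}\frac{\Omega(\alpha)}{k^2}.
\end{equation}
The BPS structure is \emph{generic} if any two active classes on the same ray pair to zero. In that case $\bS(\ell)^*(x_\beta)=x_\beta\prod_{Z(\gamma)\in\ell}(1-x_\gamma)^{\Omega(\gamma)\langle\gamma,\beta\rangle}$. Applying the maps $\bS(\ell)$ for all rays of a sector $\Delta$, in clockwise order, gives a formal series
\begin{equation}\label{series}
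\bS(\Delta)\colon x\mapsto x+\sum_{\gamma\neq0}u_\gamma\, e^{x(\gamma)},\qquad u_\gamma\in V.
\end{equation}

\begin{defn}
A series of the form \eqref{series} is \emph{analytic} if $|u_\gamma|\le e^{C\|\gamma\|}$ for some $C$. A BPS structure is \emph{analytic} if every $\bS(\Delta)$ is analytic. It is \emph{convergent} if $\sum_\gamma|\Omega(\gamma)|e^{-R|Z(\gamma)|}<\infty$ for some $R$.
\end{defn}

These notions come from \cite{KS2} and \cite{RHDT} respectively. Convergent structures are analytic, and generic analytic structures are convergent (Lemma \ref{growth}).

A family of BPS structures $(z,\Omega_z)$ over an open subset $M\subset V$ is a \emph{variation} if the support property is locally uniform and the wall-crossing formula holds. The latter says that if the boundary rays of an acute sector $\Delta$ are free for $Z\in M$, then each coefficient of $\bS_z(\Delta)$ is constant for $z$ near $Z$.\footnote{In \cite[Section 2.3]{KS1} the boundary rays need only be non-active. This makes no difference, as one sees by enclosing a non-active ray in a thin sector with free boundary rays.}

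\subsection{Joyce structures}

A basis of $\Gamma$ gives coordinates $(z_i,\theta_i)$ on $V\times\bT$. Let $U\subset V\times\bT$ be open and invariant under $\theta\mapsto-\theta$. The following is the definition of \cite{Twistor} in these coordinates.

\begin{defn}
A \emph{Joyce structure} on $U$ is a family of vector fields
\[\nabla_i=\frac{\del}{\del z_i}+\frac1t\,\frac{\del}{\del\theta_i}+a_i(z,\theta)\cdot\del_\theta,\qquad 1\le i\le n,\quad t\in\bC^*,\]
with $a_i\colon U\to V$ holomorphic, such that
\begin{itemize}
\item[(J1)] $[\nabla_i,\nabla_j]=0$ for all $t$;
\item[(J2)] each $a_i\cdot\del_\theta$ preserves the form $\omega$ on the fibres $z=\text{const}$;
\item[(J3)] $(z\cdot\del_z)\,a_i=-a_i$;
\item[(J4)] $a_i(z,-\theta)=-a_i(z,\theta)$.
\end{itemize}
\end{defn}

A Joyce structure defines a complex hyperk\"ahler metric on $U$, given locally by a solution of Pleba\'nski's second heavenly equations \cite{BS,Twistor}.

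Fix $Z$ of rank two. Let $U_Z\subset\bT$ be the fibre of $U$ over $Z$, and $\tilde U_Z\subset V$ its inverse image. We always assume that \emph{$\tilde U_Z$ is non-empty and connected}. This holds when $U_Z$ is the complement of a divisor, and it is what gives force to the periodicity of the $a_i$. Put $E=z\cdot\del_z+t\del_t$.

\begin{defn}
A \emph{twistor coordinate} on an open subset $O\subset\tilde U_Z$ is a $V$-valued solution of $\nabla_ix=Ex=0$ of the form
\[x=\theta-z/t+t\cdot b(z,\theta,t),\]
with $b$ holomorphic near $\{Z\}\times O\times\{0\}$. The Joyce structure is \emph{unbranched} at $Z$ if there is a twistor coordinate on the whole of $\tilde U_Z$.
\end{defn}

Twistor coordinates exist locally and can be continued along all paths (Lemma \ref{local}). So the condition is automatic if $\tilde U_Z$ is simply connected, for example if $U_Z$ is a tube around the compact torus.

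\subsection{Stokes data}

A twistor coordinate need not descend to the torus. The solutions which do descend are, in general, defined only for $t$ in half-planes.

\begin{defn}
A system of \emph{sectorial coordinates} at $Z$ is a family of holomorphic maps $X_r(z,\theta,t)\in\bT$, indexed by the free rays, with the following property. For each $\theta_0\in U_Z\subset\bT$ and each sector $I\subset\bH_r$, the map $X_r$ is defined for $(z,\theta)$ near $(Z,\theta_0)$ and small $t\in I$, and there it satisfies
\[\nabla_iX_r=EX_r=0,\qquad X_r=\theta-z/t+O(t).\]
We identify maps which agree on sets of this kind.
\end{defn}

This definition makes no mention of jumps. Our first theorem says that the jumps are forced to be those of a DT Riemann-Hilbert problem.

\begin{theorem}\label{thmA}
A Joyce structure has sectorial coordinates at $Z$ if and only if it is unbranched at $Z$. In that case:
\begin{itemize}
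\item[(a)] The maps $X_r$ are unique, and are symplectic in $\theta$.
\item[(b)] There is a unique analytic BPS structure $(Z,\Omega)$ such that
\[X_{r_2}=\bS(\Delta)\circ X_{r_1}\qquad\text{for small } t\in\bH_{r_1}\cap\bH_{r_2},\]
whenever the free rays $r_1,r_2$ bound a sector $\Delta$ in clockwise order. We call it the \emph{Stokes data} of the Joyce structure at $Z$.
\item[(c)] Let $O=-O$ be a relatively compact open subset of $U_Z$ whose inverse image in $V$ is non-empty and connected. For a small neighbourhood $M$ of $Z$, the Joyce structure on $M\times O$ is unbranched at every point of $M$, and its Stokes data form a variation of BPS structures.
\end{itemize}
\end{theorem}

The maps $X_r$ are Borel sums in every direction which is not a limit of active rays (Remark \ref{borel}). For unbranched Joyce structures this identifies the Stokes automorphisms asked for in \cite{Tulli}.

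\subsection{Existence}

By a \emph{theta divisor} in $\bT$ we mean the inverse image of a symmetric ample effective divisor under a holomorphic homomorphism from $\bT$ onto an abelian variety of dimension $n/2$.

\begin{theorem}\label{thmB}
Let $(Z,\Omega)$ be an analytic BPS structure with $Z$ of rank two. There is a theta divisor $D\subset\bT$, and a Joyce structure on a neighbourhood of $\{Z\}\times(\bT\setminus D)$ in $V\times(\bT\setminus D)$, which is unbranched at $Z$ and has Stokes data $(Z,\Omega)$.
\end{theorem}

Thus a BPS structure of rank two comes from a Joyce structure precisely when it is analytic. Kontsevich and Soibelman proved that a variation is locally determined by its value at one point \cite[Section 2.3]{KS1}, and that analyticity is an open and closed condition in a variation \cite{KS2}. Combining these facts with the two theorems gives

\begin{cor}
Suppose that a variation of BPS structures over a connected open subset of $V$ is convergent at one point. Then near every point of rank two it is the variation of Stokes data of a Joyce structure.
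\end{cor}

This applies, after doubling if necessary, to the DT invariants \cite{JS,KS1} of any acyclic quiver, since there is a chamber in which only the simple representations are stable. It includes the quivers of type E and all wild acyclic quivers, for which we know of no earlier construction.

There is also a negative consequence. Generic Stokes data grow at most exponentially in $\|\gamma\|$, whereas black hole entropy predicts growth like $\exp(c\|\gamma\|^2)$ for a compact Calabi-Yau threefold \cite{PV}. If that prediction is correct, these DT invariants are not the Stokes data of any Joyce structure.

\begin{remark}
Theorem \ref{thmB} is weaker than the conjecture of \cite{Geom}, which asks for a canonical meromorphic structure over the whole stability space. Our construction is local in $z$ and depends on choices, and we do not claim that it extends meromorphically across $D$. The maps $X_r$ satisfy the jump conditions and the condition at $t=0$ of the Riemann-Hilbert problem in \cite{RHDT}. They are defined only for small $t$, and no condition at $t=\infty$ is imposed. We do not treat the quantized problem of \cite{BBS}.
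\end{remark}

\subsection{The method}

Translating $\theta$ by a lattice vector transforms a twistor coordinate by a map which is close to a translation near infinity. We show in Section \ref{germs} that the resulting actions of $\Lambda$ are classified by analytic BPS structures. The model for this is the \'Ecalle-Voronin classification of a single parabolic germ (see \cite{Mal}). For $n=2$ the orbit space of the action is a punctured neighbourhood of an elliptic curve, and the corresponding sectorial normalization is due to Loray, Touzet and Voronin \cite{LTV}. The idea of gluing an analytic space from stability data, and its link with \'Ecalle-Voronin theory, are due to Kontsevich and Soibelman \cite{KS2}.

Both theorems come from a single $\dbar$-equation on the orbit space. Solving it on tubes over convex cones gives the sectorial coordinates. Solving it away from a theta divisor shows that the action is trivial there. We can then complete the twistor space at $t=\infty$, and obtain a Joyce structure by Penrose's non-linear graviton argument \cite{Pen}, in the form used in \cite{GMN,Geom}.

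\section{Wall-crossing automorphisms}

In this section we collect the facts we need about series of the form \eqref{series}, and identify the analytic ones with periodic maps near infinity.

\subsection{Factorization}

Let $\cC\subset\Gamma\otimes\bR$ be a closed strictly convex cone. The series $\id+u$ of the form \eqref{series} which are supported in $\cC$ form a pro-unipotent group under composition. Choose an integral linear form $h$, called the degree, with $h(\gamma)\ge\|\gamma\|$ on $\cC$, and put $[u](s)=\sum|u_\gamma|s^{h(\gamma)}$. Then $\id+u$ is analytic exactly when $[u]$ has positive radius of convergence. Writing $\prec$ for coefficientwise inequality, we have
\begin{equation}\label{major}
[u\circ(\id+v)](s)\prec[u]\big(se^{[v](s)}\big).
\end{equation}
We use the following principle. Suppose that $\alpha,\beta$ are series with non-negative coefficients and no constant term, that $\alpha$ converges, and that $\beta\prec\alpha(se^\beta)$. By induction on the degree, $\beta$ is majorized by the solution of $\beta^*=\alpha(se^{\beta^*})$. This solution converges by the implicit function theorem, and depends only on $\alpha$.

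The next result is a form of the theorem on analyticity of factors in \cite{KS2}.

\begin{lemma}\label{factor}
The analytic series supported in $\cC$ form a group. Suppose that the non-zero lattice points of $\cC$ are partitioned into sets $\cC'$ and $\cC''$, each closed under addition. Then every series $g$ supported in $\cC$ factors uniquely as $g''\circ g'$, with $g'$ supported in $\cC'$ and $g''$ in $\cC''$. If $g$ is analytic then so are the factors, with bounds independent of the partition.
\end{lemma}

\begin{proof}
Write $g=\id+u$, $(g')^{-1}=\id+v'$ and $g''=\id+v''$. The required identity is
\[v''-v'=u\circ(\id+v'),\]
which determines $v'$ and $v''$ by induction on the degree. Their supports are disjoint, so \eqref{major} gives $[v']+[v'']\prec[u](se^{[v']})$. The principle above bounds both in terms of $[u]$. The case $\cC''=\emptyset$ shows that the inverse of an analytic series is analytic, with a bound depending only on its majorant, and this bounds $g'$. Closure under composition follows from \eqref{major}.
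\end{proof}

For a sector $\Delta$, let $G(\Delta)$ be the set of analytic series supported in
\[\{\gamma: Z(\gamma)\in\Delta,\ \|\gamma\|\le C|Z(\gamma)|\}\]
for some $C$. These sets are cofinal with a family of strictly convex cones, so $G(\Delta)$ is a group. If a free ray divides $\Delta$ into two sectors, then every element of $G(\Delta)$ is a product of elements of the two corresponding groups, in either order. Only finitely many rays occur in each degree, so every element also has a unique clockwise factorization into series supported on single rays.

\begin{lemma}\label{growth}
A convergent BPS structure is analytic. A generic analytic BPS structure is convergent.
\end{lemma}

\begin{proof}
By the support property and M\"obius inversion, convergence is equivalent to a bound $|\DT(\gamma)|\le e^{C\|\gamma\|}$. Assume this bound, and put $\alpha(s)=\sum_{Z(\gamma)\in\Delta}|\DT(\gamma)||\hat\gamma|s^{h(\gamma)}$. Up to any given degree, $\bS(\Delta)$ is the flow of a time-dependent vector field in which each term of \eqref{ray} acts for unit time. Let $\beta$ be formed like $[u]$, using for each $\gamma$ the maximum of $|u_\gamma|$ along the flow. The integral equation for the flow gives $\beta\prec\alpha(se^\beta)$, so $\bS(\Delta)$ is analytic.

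Conversely, each $\bS(\ell)$ with $\ell\subset\Delta$ is obtained from $\bS(\Delta)$ by two applications of Lemma \ref{factor}. It therefore satisfies a bound independent of $\ell$. In the generic case $\bS(\ell)-\id$ equals the vector field \eqref{ray}, and the bound on $\DT(\gamma)$ follows.
\end{proof}

\subsection{Periodic maps near infinity}\label{nbhd}

Let $I$ be a sector, or $I=\bC^*$, and put
\[N(I,\epsilon)=\{-z/t: |z-Z|<\epsilon,\ t\in I,\ |t|<\epsilon\}\subset V.\]
A map is defined \emph{over $I$} if it is defined on some $N(I,\epsilon)$. Maps which agree for smaller $\epsilon$ are identified. A map over an open sector, such as $\bH_r$, is a compatible family of maps over the sectors it contains. For $I=\bC^*$ we write $N(\epsilon)$ and speak of maps \emph{near infinity}. A holomorphic map $x+O(|x|^{-1})$ over $I$ has an inverse of the same form.

Fix a linear form $\nu$ on $V$ with $\nu(Z)=1$, and put $y=x/\nu(x)$ and $w=1/\nu(x)$. A bounded holomorphic function near infinity extends holomorphically to a neighbourhood of $(y,w)=(Z,0)$. Its Taylor series in $w$ writes it as a sum of homogeneous functions of $x$.

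We also need real coordinates. Since $Z$ has rank two, $\bC Z\cap iV_\bR=0$. Choose a real linear projection $\eta\colon V\to iV_\bR$ which vanishes on $\bC Z$, and put $\xi=\Re x$. The set $I^\flat=\{\Re(-Z/t):t\in I\}$ lies in the real plane $\Re(\bC Z)$, and is a sector of angle less than $\pi$ when $I$ is. Put
\[K(I,\epsilon)=\{\xi\in V_\bR: |\xi|>1/\epsilon,\ \dist(\xi,I^\flat)<\epsilon|\xi|\}.\]
The sets $N(I,\epsilon)$ are cofinal with the sets $\{x:\xi\in K(I,\epsilon),\ |\eta(x)|<\epsilon|\xi|\}$.

\begin{lemma}\label{periodic}
Let $u$ be a holomorphic function over a sector $I$ which is $\Lambda$-periodic and tends to zero at infinity. Then $u=\sum_{\gamma\ne0}u_\gamma e^{x(\gamma)}$, and there are $c,C>0$ such that
\[|u_\gamma|\le e^{C\|\gamma\|},\qquad u_\gamma\ne0\implies\Re\big(Z(\gamma)/t\big)\ge c\|\gamma\|/|t|\ \text{ for all }t\in I.\]
Conversely, such a series converges over $I$ and is exponentially small in $|x|$.
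\end{lemma}

\begin{proof}
For large $|\xi|$, the domain of $u$ contains a neighbourhood of a fundamental domain for $\Lambda$ in the $\eta$-direction. So $u$ extends periodically to the tube over some $K(I,\epsilon)$, and has a Laurent expansion there with
\[|u_\gamma|\le e^{-\xi(\gamma)}\sup_{\Re x=\xi}|u|.\]
Fixing $\xi$ gives the first bound. Letting $\xi\to\infty$ along a ray shows that $u_\gamma=0$ unless $\xi(\gamma)<0$ throughout $K(I,\epsilon)$, which gives the second. The converse is clear.
\end{proof}

Put $I^\vee=\{\zeta\in\bC:\Re(\zeta/t)>0\text{ for all }t\in I\}$. The lemma shows that the holomorphic maps $x+O(|x|^{-1})$ over $I$ which commute with $\Lambda$ are exactly the elements of the groups $G(\Delta)$ with $\Delta\subset I^\vee$. It also shows that
\begin{equation}\label{vanish}
\text{if $r$ is free, a periodic holomorphic function over $\bH_r$ tending to zero vanishes,}
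\end{equation}
since any class in its support would satisfy $Z(\gamma)\in r$.

\section{Lattice actions near infinity}\label{germs}

In this section we classify the actions of $\Lambda$ which will arise from twistor coordinates.

\begin{defn}
A \emph{germ} at $Z$ consists of holomorphic maps $g_\lambda(x)=x+\lambda+O(|x|^{-1})$ for $\lambda\in\Lambda$, and a closed holomorphic 2-form $\varpi=\omega+O(|x|^{-1})$, all defined near infinity, such that
\[g_\lambda g_\mu=g_{\lambda+\mu},\qquad g_{-\lambda}(-x)=-g_\lambda(x),\qquad g_\lambda^*\varpi=\varpi=(-1)^*\varpi.\]
Two germs are \emph{equivalent} if they differ by an odd holomorphic change of coordinates $x+O(|x|^{-1})$ near infinity. A \emph{normalization} over $I$ is a holomorphic map $\Phi=x+O(|x|^{-1})$ over $I$ with $\Phi\circ g_\lambda=\Phi+\lambda$ for all $\lambda$.
\end{defn}

\begin{theorem}\label{class}
A germ has a unique normalization $\Phi_r$ over $\bH_r$ for each free ray $r$, and $\Phi_r^*\omega=\varpi$. There is a unique analytic BPS structure $(Z,\Omega)$ such that $\Phi_{r_2}=\bS(\Delta)\circ\Phi_{r_1}$ whenever the free rays $r_1,r_2$ bound a sector $\Delta$ in clockwise order. This defines a bijection between equivalence classes of germs at $Z$ and analytic BPS structures with central charge $Z$.
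\end{theorem}

\subsection{The orbit space}\label{orbit}

Put $m=n+6$.

\begin{lemma}\label{normal}
Every germ is equivalent to one with $g_\lambda=x+\lambda+O(|x|^{-m})$ and $\varpi=\omega+O(|x|^{-m})$.
\end{lemma}

\begin{proof}
Suppose that $g_\lambda=x+\lambda+b_\lambda(x)+O(|x|^{-k-1})$, with $b_\lambda$ homogeneous of degree $-k\le-1$. The group law shows that $b_\lambda$ is additive in $\lambda$, so it extends complex linearly to $\lambda\in V$. If $k$ is odd, the parity condition gives $b=0$. If $k$ is even, the terms of degree $-k-1$ in $g_\lambda g_\mu=g_\mu g_\lambda$ give $\del_\mu b_\lambda=\del_\lambda b_\mu$. By Euler's identity, the odd function $\phi(x)=b_x(x)/(1-k)$ then satisfies $\del_\lambda\phi=b_\lambda$. Passing to the coordinate $x-\phi(x)$ removes $b$. Repeating this gives the first claim.

Now let $\varpi_k$ be the leading homogeneous term of $\varpi-\omega$, of degree $-k$. If $k<m$, the terms of degree $-k-1$ in $g_\lambda^*\varpi=\varpi$ give $\del_\lambda\varpi_k=0$ for all $\lambda$. Hence $\varpi_k=0$.
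\end{proof}

We assume from now on that the germ has this form. Fix a basis of $\Lambda$. The corresponding maps $g_\lambda$, their inverses, and their commutation relations are all defined on a single set $N(\epsilon_0)$. This set contains a ball of radius $c|x|$ about each $x\in N(\epsilon_0/2)$. Any two words in the generators with the same sum can be brought to a common form by transpositions and cancellations, without increasing their length. Hence there is a $\delta>0$ such that for large $x\in N(\epsilon_0/2)$ and $|\lambda|,|\mu|\le\delta|x|$ the points $g_\lambda x$ are well defined, and
\begin{equation}\label{uniform}
g_\lambda g_\mu x=g_{\lambda+\mu}x,\qquad g_\lambda x=x+\lambda+O(|x|^{1-m})\ \text{ uniformly in }\lambda.
\end{equation}

Choose a smooth compactly supported function $\chi\ge0$ on $iV_\bR$ which is positive on a closed fundamental parallelepiped for $\Lambda$. For $x\in N(\epsilon)$, with $\epsilon$ much smaller than $\delta$, define
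\begin{equation}\label{Xi}
\Xi(x)=\frac{\sum_\lambda\chi(\eta(g_\lambda x))\cdot(g_\lambda x-\lambda)}{\sum_\lambda\chi(\eta(g_\lambda x))},
\end{equation}
where we sum over $|\lambda|\le\delta|x|$. Only those $\lambda$ within a bounded distance of $-\eta(x)$ contribute, and the denominator is bounded below. By \eqref{uniform} and the Cauchy estimates, $\Xi-x$ and its first two derivatives are $O(|x|^{1-m})$. In particular $\Xi$ is an open embedding.

Reindexing the sums gives $\Xi(g_\mu x)=\Xi(x)+\mu$ for $|\mu|\le\delta|x|/2$. Conversely, suppose that $\Xi(x')=\Xi(x)+\mu$ with $x,x'$ in a smaller neighbourhood of infinity. Then $|\mu|\le|\eta(x)|+|\eta(x')|+1$, so $x'=g_\mu x$ by injectivity. The complex structure transported by $\Xi$ therefore extends to a $\Lambda$-invariant complex structure $J$ on the tube over $K=K(\bC^*,\epsilon')$, for small $\epsilon'$. It differs from the standard structure by $O(|\xi|^{1-m})$ in $C^1$.

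Let $Y^*$ be the quotient of this tube by $\Lambda$, with the complex structure $J$. The map $\Xi$ induces a local biholomorphism $\pi$ from a neighbourhood of infinity to $Y^*$, with $\pi\circ g_\lambda=\pi$. The form $\varpi$ descends to $Y^*$.

The linear coordinate on the tube has periodic differential. Its $(0,1)$-part with respect to $J$ is a $\dbar$-closed $V$-valued form $f$ on $Y^*$, with $\pi^*f=\dbar\,\Xi$ and $f=O(|\xi|^{1-m})$. If $\dbar u=f$ on an open set $W\subset Y^*$, then
\begin{equation}\label{Phi}
\Phi=\Xi-u\circ\pi\ \text{ is holomorphic on }\pi^{-1}(W),\qquad \Phi\circ g_\lambda=\Phi+\lambda.
\end{equation}

\subsection{Sectorial normalization}

We use H\"ormander's estimate in the following form \cite[Theorem VIII.6.1]{Dem}. Let $W$ be a Stein manifold of dimension $n$ with a K\"ahler metric. Let $\varphi$ be a smooth function whose Levi form is at least $k$ times the metric, where $k$ is a positive continuous function. Then a smooth $\dbar$-closed $(n,1)$-form $f$ equals $\dbar u$ for a smooth $u$ with
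\[\int_W|u|^2e^{-\varphi}\le\int_Wk^{-1}|f|^2e^{-\varphi},\]
provided that the right-hand side is finite.

\begin{prop}\label{sector}
A germ has a normalization over every sector $I$.
\end{prop}

\begin{proof}
Take the cone over a thin open simplex containing a cross-section of $I^\flat$. This gives linear coordinates $l_1,\dots,l_n$ on $V_\bR$ such that the cone $\{l_i>0\}$ contains $I^\flat$, and its points of large norm lie in $K$. Put
\[\psi=\sum_i\frac1{l_i(\xi)},\qquad\varphi=-\frac2n\sum_i\log l_i(\xi),\qquad W=\{l_1,\dots,l_n>0,\ \psi<1/R\}\subset Y^*,\]
with $R$ large. On $W$ each $l_i$ exceeds $R$, so the first and second derivatives of $\psi$ and $\varphi$ are bounded. Their Hessians are at least $c|\xi|^{-3}$ and $c|\xi|^{-2}$ respectively.

For the standard complex structure, the Levi form of a function of $\xi$ is a constant multiple of its Hessian. Passing to $J$ changes the Levi forms of $\psi$ and $\varphi$ by $O(|\xi|^{1-m})$, and that of $|\xi|^2$ by $O(|\xi|^{2-m})$. So for large $R$ the lower bounds persist, and $|\xi|^2$ is the potential of a K\"ahler metric comparable to the flat one. The function $|\xi|^2+(1/R-\psi)^{-1}$ is a strictly plurisubharmonic exhaustion, so $W$ is Stein.

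The holomorphic volume form $\varpi^{n/2}$ has norm bounded above and below, and we use it to regard $f$ as an $(n,1)$-form. Since $e^{-\varphi}\le C|\xi|^2$, we obtain a solution of $\dbar u=f$ with
\[\int_W|u|^2e^{-\varphi}\le C\int_{|\xi|>1}|\xi|^{6-2m}\,d\xi<\infty.\]
Define $\Phi$ by \eqref{Phi}. On $K(I,\epsilon)$ with $\epsilon$ small we have $e^{-\varphi}\ge c|\xi|^2$. So over $I$ the holomorphic function $\Phi-x$ has $L^2$-norm $O(|x|^{-1})$ on the unit ball about $x$. The mean value inequality gives $\Phi=x+O(|x|^{-1})$.
\end{proof}

\begin{prop}\label{half}
For each free ray $r$, a germ has a unique normalization $\Phi_r$ over $\bH_r$. It satisfies $\Phi_r^*\omega=\varpi$ and $\Phi_{-r}(-x)=-\Phi_r(x)$.
\end{prop}

\begin{proof}
We describe sectors by intervals of angles measured from $r$, and say that a series is supported in an interval if the arguments of its central charges lie there. Fix a small $\vartheta>0$. Let $I_0=[-\frac\pi2+\vartheta,\frac\pi2-\vartheta]$, and let $I_\pm$ be its rotations through $\pm2\vartheta$. Choose normalizations $\Phi_0,\Phi_\pm$ over these three sectors. By Lemma \ref{periodic}, the maps $T_\pm=\Phi_\pm\Phi_0^{-1}$ are analytic series, supported in closed subintervals of $(-\vartheta,3\vartheta)$ and $(-3\vartheta,\vartheta)$ respectively.

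Use Lemma \ref{factor} to write $T_\pm=F_\pm B_\pm$, with $F_\pm$ supported on the $\pm$ side of $r$, and $B_\pm$ on the opposite side. Both $B_+$ and $B_-$ are supported in a closed subinterval of $I_0^\vee=(-\vartheta,\vartheta)$. Factor again to obtain $B_+B_-^{-1}=R_+^{-1}R_-$, with $R_\pm$ supported on the $\pm$ side of $r$. Put
\begin{equation}\label{k}
k=R_+B_+=R_-B_-,\qquad \Phi_r=k\circ\Phi_0.
\end{equation}
This is a normalization over $I_0$. Over $I_0\cap I_\pm$ it equals $R_\pm F_\pm^{-1}\Phi_\pm$. The series $R_+F_+^{-1}$ is supported in $[0,3\vartheta]$, so it defines a map over $(-\frac\pi2+3\vartheta,\frac\pi2)$. This extends $\Phi_r$ to all angles less than $\frac\pi2$. The other formula extends it to all angles greater than $-\frac\pi2$.

If $\Phi_r'$ is another normalization over $\bH_r$, then $\Phi_r'\Phi_r^{-1}-\id$ vanishes by \eqref{vanish}. So do the coefficients of the periodic form $(\Phi_r^{-1})^*\varpi-\omega$. Finally, $-\Phi_r(-x)$ is a normalization over $\bH_{-r}$, so it equals $\Phi_{-r}$.
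\end{proof}

\subsection{The BPS structure of a germ}

If free rays $r_1,r_2$ bound a sector $\Delta$ in clockwise order, put $\bS(\Delta)=\Phi_{r_2}\Phi_{r_1}^{-1}$. This map commutes with $\Lambda$ and is defined over $\bH_{r_1}\cap\bH_{r_2}$, so it lies in $G(\Delta)$ by Lemma \ref{periodic}. It is symplectic, and it is multiplicative under subdivision of $\Delta$. Hence its factor $\bS(\ell)$ on a ray $\ell$ does not depend on the sector $\Delta\supset\ell$.

Up to any given degree, $\bS(\ell)$ agrees with $\bS(\Delta')$ for a thin sector $\Delta'$ about $\ell$. So $\bS(\ell)$ is symplectic, and so is the formal vector field $\log\bS(\ell)$. For $\gamma\ne0$, a vector field $e^{x(\gamma)}v$ is symplectic exactly when $v\in\bC\hat\gamma$. Thus $\log\bS(\ell)$ has the form \eqref{ray} for unique numbers $\DT(\gamma)$, and M\"obius inversion defines $\Omega$. The support property holds because finitely many sectors cover $\bC^*$. The symmetry of $\Omega$ follows from $\Phi_{-r}(-x)=-\Phi_r(x)$. By Lemma \ref{factor}, $\bS(\Delta)$ is also analytic when the boundary rays of $\Delta$ are not free.

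Equivalent germs clearly give the same BPS structure. Conversely, suppose that two germs give the same BPS structure, with normalizations $\Phi_r$ and $\Phi_r'$. Then the maps $(\Phi'_r)^{-1}\Phi_r$ agree on overlaps, and glue to an equivalence.

\subsection{The germ of a BPS structure}

To finish the proof of Theorem \ref{class} we must realise a given analytic BPS structure. We use a $\dbar$-argument in the manner of \cite{Mal}.

Choose free rays $r_j$, indexed in clockwise order by $j\in\bZ/2k$, such that $r_{j+k}=-r_j$ and consecutive rays $r_j,r_{j+1}$ bound an acute sector $\Delta_j$. Write $\bS(\Delta_j)=\id+u_j$. Since $\Delta_j\subset\Delta_j^\vee$, the function $u_j$ is defined and exponentially small over $\Delta_j$. Choose smooth functions $\chi_j$ of $\arg t$ on $\Delta_j$, equal to $0$ near $r_j$ and to $1$ near $r_{j+1}$, with $\chi_{j+k}(-t)=\chi_j(t)$. For $t\in\Delta_j$ put
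\[F_t=\id+\chi_j(t)\,u_j,\qquad q(t,\zeta)=\frac{\del\chi_j}{\del\bar t}(t)\cdot u_j\big(F_t^{-1}(\zeta)\big).\]
Let $y$ range over a small neighbourhood of $Z$ in the hyperplane $\nu=1$. For small $t\ne0$ and $|\zeta+y/t|\le2$, the function $q$ is smooth in $t$ and holomorphic in $\zeta$. It is $O(e^{-c/|t|})$, together with its derivatives. Consider the equation
\[\phi(y,t)=-\frac t\pi\int_{|s|<\rho}\frac{q\big(s,-y/s+\phi(y,s)\big)}{s(s-t)}\,d^2s,\qquad|t|\le\rho,\]
where $d^2s$ is Lebesgue measure. For small $\rho$, the right-hand side is a contraction of the unit ball in the space of bounded continuous functions which are holomorphic in $y$. The solution is $O(t)$. Since $q(-t,-\zeta)=q(t,\zeta)$, it is odd in $t$.

The function $\zeta=-y/t+\phi$ satisfies $\del\zeta/\del\bar t=q(t,\zeta)$ for $0<|t|<\rho$, and is smooth in $t$ by elliptic regularity. For $t\in\Delta_j$ put $\Phi_j=F_t^{-1}(\zeta)$. Differentiating $\zeta=\Phi_j+\chi_ju_j(\Phi_j)$ shows that $\del\Phi_j/\del\bar t=0$. Regarded as a function of $x=-y/t$, the map $\Phi_j$ is therefore holomorphic over $\Delta_j$, and has the form $x+O(|x|^{-1})$. Near $r_{j+1}$ we have $\Phi_{j+1}=\zeta=\bS(\Delta_j)\circ\Phi_j$. The maps $\bS(\Delta_j)$ are symplectic and commute with $\Lambda$, so the formulae
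\[g_\lambda=\Phi_j^{-1}(\Phi_j+\lambda),\qquad\varpi=\Phi_j^*\omega\]
agree on overlaps. Since $\Phi_{j+k}(-x)=-\Phi_j(x)$, they define a germ.

Let $r$ be a free ray and $t\in\Delta_j\cap\bH_r$. The sector $\Delta$ between $r_j$ and $r$ lies in the open half-plane centred on $t$. So $\bS(\Delta)^{\pm1}\circ\Phi_j$ is defined in the direction $t$, where the sign is $+$ if $r$ is clockwise of $r_j$. These maps glue to a normalization over $\bH_r$, which must be $\Phi_r$. The BPS structure of the germ is therefore the given one. This proves Theorem \ref{class}. \qed

\subsection{Wall-crossing}

A germ at $Z$ is specified by $\varpi$ and finitely many generators $g_\lambda$, all defined on one set $N(\epsilon)$. So it defines a germ at every nearby point $z$.

\begin{prop}\label{wall}
The BPS structures of these germs form a variation.
\end{prop}

\begin{proof}
It suffices to check the two conditions at $Z$. Let $r$ be free for $Z$, and choose a small $\vartheta$ such that the rays $r_\pm$ at angles $\pm2\vartheta$ from $r$ are also free. Let $z$ be close to $Z$, and let $r'$ be a ray close to $r$ which is free for $z$. We can then carry out the proof of Proposition \ref{half} for $(z,r')$ using the fixed maps $\Phi_0=\Phi_r$ and $\Phi_\pm=\Phi_{r_\pm}$. By \eqref{k}, the normalization for $(z,r')$ is $k\circ\Phi_r$, where $k$ is supported in the convex cone generated by the supports of the fixed series $T_\pm$.

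With respect to $(Z,r)$, the series $T_\pm$ is supported on the $\pm$ side. Fix a degree $d$. If $(z,r')$ is close enough to $(Z,r)$, then the finitely many terms of $T_\pm$ of degree at most $d$ remain on the $\pm$ side. So $B_\pm$, $R_\pm$ and $k$ agree with the identity up to degree $d$.

Apply this to the two free boundary rays of an acute sector $\Delta$. For nearby sectors $\Delta'$ whose boundary rays are free for $z$, we obtain
\[\bS_z(\Delta')=k_2\circ\bS_Z(\Delta)\circ k_1^{-1}.\]
All three factors are supported in a fixed closed convex cone, on which $\|\gamma\|\le C|z(\gamma)|$ for all $z$ near $Z$. This gives the uniform support property. Now take $\Delta'\supset\Delta$ so close to $\Delta$ that $\bS_z(\Delta')$ and $\bS_z(\Delta)$ agree up to degree $d$. It follows that $\bS_z(\Delta)$ and $\bS_Z(\Delta)$ agree up to degree $d$ when $z$ is close enough to $Z$.
\end{proof}

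\section{The Stokes data of a Joyce structure}\label{stokes}

In this section we attach a germ to an unbranched Joyce structure, and deduce Theorem \ref{thmA}.

\subsection{Twistor coordinates}

\begin{lemma}\label{local}
A twistor coordinate $x$ exists near each $\theta_0\in\tilde U_Z$. The others are exactly the functions $\phi(x)$, where $\phi=x+O(|x|^{-1})$ is holomorphic near infinity. Any solution of $\nabla_iF=EF=0$, defined near $(Z,\theta_0)$ for small $t$ in an open sector, has the form $\Phi(x)$ for a unique map $\Phi$ over that sector.
\end{lemma}

\begin{proof}
The vector fields $t\nabla_i$ and $E$ are holomorphic and independent at $(Z,\theta_0,0)$. They commute, by (J1) and (J3). So they define a foliation of codimension $n$, with transversal $\{\nu(z)=1,\ \theta=\theta_0\}$. Let $z'$ and $t'$ be the first integrals which restrict to $z$ and $t$ on this transversal. The hypersurface $t=0$ is a union of leaves, so $t'/t$ is a unit, and we can expand
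\[x=\theta_0-z'/t'=t^{-1}x_{-1}+x_0+O(t).\]
The equation $Ex=0$ says that $x_{-1}$ and $x_0$ are homogeneous in $z$ of degrees $1$ and $0$. The equations $\nabla_ix=0$ give $\del_{\theta_i}x_{-1}=0$ and $\del_{\theta_i}x_0=-\del_{z_i}x_{-1}$. Together with the values on the transversal, these force $x_{-1}=-z$ and $x_0=\theta$.

For any twistor coordinate, $(x/\nu(x),1/\nu(x))$ is a holomorphic submersion at $(Z,\theta_0,0)$ whose fibres are the local leaves. The difference of two twistor coordinates is a holomorphic first integral vanishing on $t=0$, and this gives the second claim. Along a local leaf, $t$ changes only by a factor close to $1$, and this gives the third.
\end{proof}

It follows that twistor coordinates form a locally constant sheaf on $\tilde U_Z$.

\subsection{Proof of Theorem \ref{thmA}}

Suppose first that sectorial coordinates exist. The asymptotic condition singles out a lift $\tilde X_r=\theta-z/t+O(t)$ with values in $V$, which is single-valued on $\tilde U_Z$. Given a local twistor coordinate $x$, we have $\tilde X_r=\Phi(x)$ with $\Phi=x+O(|x|^{-1})$. The identity $x=\Phi^{-1}(\tilde X_r)$ persists under continuation of $x$ along paths in $\tilde U_Z$. So $x$ is single-valued, and the structure is unbranched.

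Conversely, let $x$ be a twistor coordinate on $\tilde U_Z$. By (J4), the function $-x(z,-\theta,-t)$ is another one. Replacing $x$ by the average of the two, we can assume that $x(z,-\theta,-t)=-x(z,\theta,t)$. By periodicity, $x(z,\theta+\lambda,t)-\lambda$ is also a twistor coordinate. Since $\tilde U_Z$ is connected, Lemma \ref{local} gives unique maps $g_\lambda=x+\lambda+O(|x|^{-1})$ with
\begin{equation}\label{holonomy}
x(z,\theta+\lambda,t)=g_\lambda\big(x(z,\theta,t)\big).
\end{equation}

For $t\ne0$, consider the 2-form which equals $\omega$ in the $\theta$-directions and has $\nabla_i$ and $E$ in its kernel. By (J1)--(J3) it is invariant under these vector fields, so it is the pull-back by $x$ of a holomorphic form $\varpi$ near infinity. Thus
\begin{equation}\label{form}
x(z,-,t)^*\varpi=\omega.
\end{equation}
Since $\del_\theta x=1+O(t)$, the form $\varpi$ is closed and equals $\omega+O(|x|^{-1})$. Equations \eqref{holonomy} and \eqref{form}, together with the parity of $x$, show that $(g_\lambda,\varpi)$ is a germ.

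By Lemma \ref{local} and the connectedness of $\tilde U_Z$, the solutions over $\bH_r$ with asymptotics $\theta-z/t+O(t)$ are exactly the maps $\Phi(x)$, where $\Phi=x+O(|x|^{-1})$ is defined over $\bH_r$. By \eqref{holonomy}, such a solution descends to a $\bT$-valued function of $\theta\in\bT$ exactly when $\Phi$ is a normalization. So $X_r=\Phi_r(x)$ is the unique system of sectorial coordinates, and parts (a) and (b) follow from Theorem \ref{class}.

For (c), choose a relatively compact open set $O_1\subset\tilde U_Z$ whose image in $\bT$ contains $O$. For $z$ near $Z$, the function $x$ is a twistor coordinate at $z$ on $O_1$. It satisfies \eqref{holonomy} for the finitely many $\lambda$ such that $O_1+\lambda$ meets $O_1$. So \eqref{holonomy} extends it to $O_1+\Lambda$, and the resulting germ at $z$ is the one induced by $(g_\lambda,\varpi)$. Now apply Proposition \ref{wall}. \qed

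\begin{remark}\label{borel}
Fix $z=Z$ and $\theta$. The functions $\tilde X_r-\theta+Z/t$ are bounded on sectors covering a punctured disc, and their differences are $O(e^{-c/|t|})$. By the Ramis-Sibuya theorem they have a common Gevrey-1 asymptotic expansion. If there are no active rays near $r$, then $X_r$ extends to a sector of angle greater than $\pi$, and is therefore the Borel sum of this expansion in the direction $r$. See \cite{LR} for both facts.
\end{remark}

\section{Construction of Joyce structures}

In this section we prove Theorem \ref{thmB}. Let $(g_\lambda,\varpi)$ be a germ corresponding to the given BPS structure under Theorem \ref{class}, in the form provided by Lemma \ref{normal}. We must find a Joyce structure with a twistor coordinate satisfying \eqref{holonomy} and \eqref{form}.

\subsection{The theta divisor}

Put $P=V/\bC Z$. Since $\bC Z\cap iV_\bR=0$, the lattice $\Lambda$ embeds in $P$ as a discrete subgroup. Let $Q=P/\Lambda$.

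\begin{lemma}\label{stein}
There is a theta divisor $D\subset\bT$, invariant under translation by $\bC Z$, such that the image $Q^\circ\subset Q$ of $\bT\setminus D$ is Stein.
\end{lemma}

\begin{proof}
The vectors $\Re Z$ and $\Im Z$ are independent, and $n$ is even. So there is a rational symplectic form $\kappa$ on $V_\bR$ with $\kappa(\Re Z,\Im Z)>0$. Choose a $\kappa$-compatible complex structure $j$ on $V_\bR$ with $j(\Re Z)=\Im Z$. The subspace $L=\ker(j+i)\subset V$ contains $Z$, and $V/L\cong(V_\bR,j)$. Hence $A=V/(L+\Lambda)$ is an abelian variety, polarized by a multiple of $\kappa$.

Let $\Theta\subset A$ be a symmetric ample effective divisor, and $D$ its inverse image in $\bT$. Then $Q^\circ$ is a principal bundle for the vector group $L/\bC Z$ over the affine variety $A\setminus\Theta$. By Cartan's Theorem B this bundle is trivial, so $Q^\circ$ is Stein.
\end{proof}

Let $V^\circ\subset V$ and $P^\circ\subset P$ be the inverse images of $Q^\circ$. They are complements of divisors, so are connected.

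\subsection{Trivializing the germ away from the divisor}

Add a point at infinity to each line in $V$ parallel to $Z$. This gives a $\bP^1$-bundle $\bar V\to P$, and we identify $P$ with the section at infinity. Near $P$ we use the coordinates $(p,w)$ defined by $x=p+Z/w$ with $p\in\ker\nu$. Each set $N(\epsilon)\cup P$ is a neighbourhood of $P$ in $\bar V$. In this section $O(w^k)$ means $w^k$ times a holomorphic function of $(p,w)$. For tensors, it refers to their components in linear coordinates on $V$. These conditions are preserved by differentiation with respect to $x$.

\begin{prop}\label{Psi}
There is a holomorphic map $\Psi=x+O(w^{m-1})$, defined near $P^\circ$ in $\bar V$, such that
\[\Psi(x+\lambda)=g_\lambda\Psi(x),\qquad\Psi(-x)=-\Psi(x),\qquad\Psi^*\varpi=\omega.\]
\end{prop}

\begin{proof}
Near a point of $P$, only finitely many $\lambda$ contribute to \eqref{Xi}. For each of them $g_\lambda x-\lambda-x=O(w^m)$. Moreover $\eta(g_\lambda x)$ is a smooth function of $(p,w)$, because $\eta$ vanishes on $\bC Z$. So $\Xi-x$ is $w^m$ times a smooth function of $(p,w)$. In particular, $\Xi$ extends to a local diffeomorphism of $\bar V$ near $P$ which is the identity on $P$.

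Consider the open subset $Y=Y^*\cup Q$ of the smooth manifold $\bar V/\Lambda$. The extension of $\pi$ gives charts for $Y$ along $Q$. The transition maps are continuous, and holomorphic away from $Q$, so they are holomorphic. Thus $Y$ is a complex manifold containing $Q$ as a smooth divisor. Since $\pi^*f=\dbar(\Xi-x)$, the form $f$ of Section \ref{orbit} extends to a smooth $\dbar$-closed form on $Y$ with values in $V\otimes\mathcal O(-mQ)$.

Siu's theorem \cite{Siu} states that a locally closed Stein submanifold of a complex manifold has a Stein open neighbourhood. Let $W\subset Y$ be such a neighbourhood of $Q^\circ$. By Cartan's Theorem B, we have $f=\dbar u$ for a smooth section $u$ of $V\otimes\mathcal O(-mQ)$ over $W$. Then \eqref{Phi} gives a holomorphic map $\Phi=x+O(w^m)$ near $P^\circ$ with $\Phi\circ g_\lambda=\Phi+\lambda$. Replacing $\Phi$ by $\frac12(\Phi(x)-\Phi(-x))$ makes it odd. It is invertible near $P^\circ$.

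It remains to correct the symplectic form, which we do by Moser's method. The form $\beta=(\Phi^{-1})^*\varpi-\omega$ is closed and is $O(w^m)$. It is invariant under $\Lambda$ and under $-1$. The constant vector field $Z$ equals $-w^2\del_w$. So there is a unique 1-form $\alpha=O(w^{m-1})$ near $P^\circ$ with $\mathcal L_Z\alpha=\iota_Z\beta$. By uniqueness, $\alpha$ is also invariant under $\Lambda$ and $-1$. The form $d\alpha-\beta$ is annihilated by $\mathcal L_Z$ and its components vanish on $P^\circ$, so $d\alpha=\beta$.

For $0\le s\le1$ define a vector field $v_s$ by $\iota_{v_s}(\omega+s\beta)=-\alpha$. It is $O(w^{m-1})$, so it is holomorphic on $\bar V$ near $P^\circ$ and vanishes along $P^\circ$. Its time 1 flow $\psi=x+O(w^{m-1})$ is therefore defined near $P^\circ$. It commutes with $\Lambda$ and $-1$, and satisfies $\psi^*(\omega+\beta)=\omega$. Take $\Psi=\Phi^{-1}\circ\psi$.
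\end{proof}

\subsection{Twistor lines}

Fix $\theta_0\in V^\circ$. The curve $t\mapsto\theta_0-Z/t$ extends to $t=0$ as a curve in $\bar V$, where it meets $P^\circ$. So $\Psi$ is defined along it for $|t|\le\rho$, if $\rho$ is small. Take $0<\rho'<\rho$, and put
\[D_0=\{|t|<\rho\},\qquad D_\infty=\{|t|>\rho'\}\cup\{\infty\},\qquad\cA=D_0\cap D_\infty.\]
Write $H(-)$ for the Banach space of bounded holomorphic $V$-valued functions. Laurent expansion gives a topological direct sum
\begin{equation}\label{laurent}
H(\cA)=t\,H(D_0)\oplus H(D_\infty).
\end{equation}
For $(z,\theta)$ near $(Z,\theta_0)$, we look for a pair of functions
\begin{equation}\label{line}
x^0\in\theta-z/t+t\,H(D_0),\qquad x^\infty\in H(D_\infty),\qquad x^0=\Psi(x^\infty)\ \text{ on }\cA.
\end{equation}

When $z=Z$ there is a solution for every $\theta$ near $\theta_0$, namely
\begin{equation}\label{central}
x^\infty=\theta-Z/t,\qquad x^0=\Psi(\theta-Z/t).
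\end{equation}
The linearization of \eqref{line} at this solution is $(\dot x^0,\dot x^\infty)\mapsto\dot x^0-B\dot x^\infty$, where $B(t)$ is the Jacobian matrix of $\Psi$ at $\theta-Z/t$. This matrix is holomorphic and invertible on the closed disc $|t|\le\rho$, so multiplication by $B^{-1}$ preserves $tH(D_0)$. By \eqref{laurent} the linearization is an isomorphism. The implicit function theorem gives a unique solution of \eqref{line} close to \eqref{central}, depending holomorphically on $(z,\theta)$ near $(Z,\theta_0)$.

A solution for one annulus restricts to a solution for any smaller one, and any two admissible annuli lie in a third. By uniqueness, the germ of $x^0$ at $(Z,\theta,0)$ depends neither on the annulus nor on $\theta_0$. The pairs $(g_\lambda x^0,x^\infty+\lambda)$ and $(-x^0(-t),-x^\infty(-t))$ solve \eqref{line} with $\theta$ replaced by $\theta+\lambda$ and $-\theta$ respectively, and they reduce to \eqref{central} when $z=Z$. So uniqueness also gives
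\begin{equation}\label{sym}
x^0(z,\theta+\lambda,t)=g_\lambda\,x^0(z,\theta,t),\qquad x^0(z,-\theta,-t)=-x^0(z,\theta,t).
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}

At $z=Z$ we have $\del_\theta x^0=B$ and $\del_\theta x^\infty=1$. So for $z$ near $Z$ these matrices are invertible on $D_0$ and $D_\infty$ respectively. Consider the expressions
\[(\del_\theta x)^{-1}\,\del_{z_i}x,\qquad(\del_\theta x)^{-1}\,Ex.\]
The map $\Psi$ does not depend on $z$, $\theta$ or $t$. So each expression takes the same value on $\cA$ for $x=x^0$ and for $x=x^\infty$, and defines a holomorphic function on $\bP^1\setminus\{0\}$. Let $e_i$ be the coordinate basis of $V$. At $t=0$ we have
\[\del_\theta x^0=1+O(t),\qquad\del_{z_i}x^0=-e_i/t+O(t),\qquad Ex^0=O(t).\]
By Liouville's theorem, the first expression equals $-e_i/t-a_i(z,\theta)$ for a holomorphic function $a_i$, and the second vanishes. If we use these $a_i$ to define $\nabla_i$, then
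\[\nabla_ix=Ex=0\qquad\text{for }x=x^0,\ x^\infty.\]

We now check the axioms. The vector fields $[\nabla_i,\nabla_j]$ and $[E,\nabla_i]+\nabla_i$ point in the $\theta$-directions and annihilate $x^0$ and $x^\infty$. They therefore vanish, which gives (J1) and (J3). The identities \eqref{sym} show that the $a_i$ are $\Lambda$-periodic and odd in $\theta$, which gives (J4).

For (J2), fix $z$ and consider the 2-forms $x^0(z,-,t)^*\varpi$ and $x^\infty(z,-,t)^*\omega$ in the variable $\theta$. They agree on $\cA$, since $\Psi^*\varpi=\omega$. The first is holomorphic on $D_0$, with value $\omega$ at $t=0$, and the second is holomorphic on $D_\infty$. So both equal $\omega$. Thus $x^\infty(z,-,t)$ is a family of symplectic maps. The vector field $e_i/t+a_i=-(\del_\theta x^\infty)^{-1}\del_{z_i}x^\infty$ is therefore symplectic, and so is $a_i$.

We have constructed the $a_i$ as compatible germs at all points of $\{Z\}\times(\bT\setminus D)$. They extend to a neighbourhood $U$ of this closed subset of $V\times(\bT\setminus D)$. After shrinking, $U$ is invariant under $\theta\mapsto-\theta$ and the axioms hold throughout $U$. The function $x^0$ is a twistor coordinate on the connected set $\tilde U_Z=V^\circ$, so the Joyce structure is unbranched at $Z$. We have shown that $x^0$ satisfies \eqref{holonomy} and \eqref{form} for the germ $(g_\lambda,\varpi)$. By Section \ref{stokes}, the Stokes data of the Joyce structure are therefore the BPS structure of this germ, which is $(Z,\Omega)$. \qed

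\end{document}
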